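# Vector valued Siegel modular forms for Γ₂[2,4] and all symmetric powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wieber proved that the two modules of Sym²-valued Siegel modular forms on Igusa's group Γ₂[2,4] are generated by Rankin–Cohen brackets of theta constants. We treat Sym^j for every j. Brackets of eight theta constants generate the two modules from weight 9/2 and from weight 11/2 on. These bounds do not depend on j, and neither can be lowered. We also show that the modules are generated in weights ≤ 7/2, compute their Hilbert functions in all weights ≥ 3, and give the Betti numbers of their truncations.

## 1. Results

Let Γ[N] be the principal congruence subgroup of Sp₄(ℤ). Let Γ = Γ₂[2,4] consist of the matrices $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ in Γ[2] whose blocks B and C have diagonals divisible by 4. Vectors are rows, and $e(t)=e^{2\pi it}$. The theta constants
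$$f_a(Z)=\sum_{x\in\mathbb Z^2+a/2}e(xZx^t),\qquad a\in\{0,1\}^2,$$
have a common factor of automorphy J on Γ. It satisfies $J^2=\kappa\det(CZ+D)$ for a quadratic character κ, and Γ\* = ker κ contains Γ[4]. Let $\mathcal R=\mathbb C[f_a]$, graded by degree.

Let $M_j^+(r)$ be the space of holomorphic maps F from $\mathbb H_2$ to binary forms of degree j in $z=(z_1,z_2)$ such that
$$F(\gamma Z)(z)=J(\gamma,Z)^r\,F(Z)\bigl(z(CZ+D)\bigr)\qquad(\gamma\in\Gamma).$$
Define $M_j^-(r)$ in the same way with an extra factor κ(γ). These forms have weight (j, r/2), meaning $\mathrm{Sym}^j\otimes\det^{r/2}$. The sums $M_j^\pm=\bigoplus_r M_j^\pm(r)$ are graded $\mathcal R$-modules. They vanish for odd j, so **j is even throughout**.

### Brackets

Let δ ∈ {0,1}. Let P be a polynomial map from m×2 matrices X, with rows $x_i$, to binary forms of degree j. Call P *admissible* if
$$P(XA)(z)=(\det A)^\delta P(X)(zA^t)\quad(A\in GL_2),\qquad \sum_i\frac{\partial^2P}{\partial x_{is}\partial x_{it}}=0\quad(s,t=1,2).$$
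Put
$$[f_{a_1},\dots,f_{a_m}]_P=\sum_{x_i\in\mathbb Z^2+a_i/2}P(X)\,e(\operatorname{tr}XZX^t).$$
Only the part of P that is even in every row contributes. So this is a constant coefficient multilinear differential operator applied to the $f_{a_i}$. It is a Rankin–Cohen bracket in the sense of Ibukiyama [I].

The brackets with δ = 0 span a space $\mathcal B_j^+(m)\subset M_j^+(m)$. Those with δ = 1 span a space $\mathcal B_j^-(m+2)\subset M_j^-(m+2)$. The product of a bracket with $f_a$ is a bracket with one more entry.

### Previous results

Runge [R] proved $M_0^+=\mathcal R$ and $M_0^-=\chi_5\mathcal R$, where $\chi_5$ has degree 10. Wieber [W] proved that $M_2^+$ is generated by brackets with two entries, and $M_2^-$ by brackets with three entries. His Hilbert polynomials are
$$\tfrac12(r-1)(r+1)(r+2)\quad\text{and}\quad\tfrac12(r-1)(r-3)(r-4).\tag{1}$$
Freitag and Salvati Manni [FS] reproved this and treated j = 1 for Γ₂[4,8].

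For Sp₄(ℤ), the module structure is known for j ≤ 10 by work of Satoh, Ibukiyama, van Dorp, Kiyuna and Takemori, and with character by Cléry, Faber and van der Geer; see [CFG]. Small j for Γ[2] are treated in [CGG]. For all j, Cléry and van der Geer [CG] recently described the forms on Γ[2] by covariants, using denominators $\chi_5$ and a holomorphy criterion. Dimension formulas go back to Tsushima and Wakatsuki, and for Γ[2] they are known down to weight 3; see [BC]. I know of no structure theorem for $M_j^\pm$ with j > 2.

### New results

**Theorem A.** *For every even j ≥ 2,*
$$M_j^+(r)=\mathcal R_{r-8}\,\mathcal B_j^+(8)\quad(r\ge9),\qquad M_j^-(r)=\mathcal R_{r-10}\,\mathcal B_j^-(10)\quad(r\ge11).$$
*In particular $M_j^\pm(r)=\mathcal B_j^\pm(r)$ in these ranges. Both bounds are optimal: $\mathcal B_8^+(8)\ne M_8^+(8)$ and $\mathcal B_8^-(10)\neq M_8^-(10)$.*

For example, every form of weight (j,k) with k ≥ 6 on Sp₄(ℤ) or Γ[2] is a linear combination of brackets of the four $f_a$. The last assertion of the theorem shows that Wieber's statement cannot be extended to all j without a bound on the weight.

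Put
$$p_j(r)=\tfrac16(j+1)(r+j-3)\bigl((r-4)(r+2j-2)-15\bigr),$$
$$h_j^+(r)=p_j(r)+\tfrac52(r+5)(r+2j-5),\qquad h_j^-(r)=p_j(r)-\tfrac52(r-7)(r+2j-5).$$

**Theorem B.** *Let j ≥ 2 be even, and write $M=M_j^\pm$ and $h=h_j^\pm$.*

1. *dim M(r) = h(r) for all r ≥ 6.*
2. *M is generated in degrees r ≤ 7.*
3. *The truncation $M_{\ge7}$ has a minimal free resolution*
$$0\to\mathcal R(-10)^{h(6)}\to\mathcal R(-9)^{4h(6)-h(5)}\to\mathcal R(-8)^{4h(7)-h(8)}\to\mathcal R(-7)^{h(7)}\to M_{\ge7}\to0.$$

We do not determine the dimensions for r ≤ 5. The formula cannot hold in general at r = 4, since $h_4^-(4)=-10$.

Theorem B is proved in §§3–6 by vanishing theorems on ℙ³. In §7 we show that brackets with eight entries give every form that has a nontrivial character under Γ[2]/Γ. In §8, Theorem B is used to recover the trivial character one degree higher.

## 2. Quoted results on theta series

Let (V,q) be a positive definite rational quadratic space of even dimension m, with bilinear form q(x+y) − q(x) − q(y). Let n ∈ {1,2}. For $X=(X_i)\in V^n$, let q[X] be the Gram matrix with diagonal entries $q(X_i)$. Let ψ be the character of 𝔸/ℚ with $\psi_\infty=e$.

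The Weil representation ω of $Sp_{2n}\times O(V)$ acts on Schwartz functions on $V^n$ as follows.

- The translation by B multiplies by $\psi(\operatorname{tr}q[X]B)$.
- The Levi element A sends φ to $\chi_V(\det A)|\det A|^{m/2}\phi(XA)$, where $\chi_V$ is the discriminant character.
- The Weyl element acts by a multiple of the Fourier transform.

For $\phi\in\mathcal S(V(\mathbb A_f)^n)$ and admissible P, put
$$\theta(\phi,P)=\sum_{X\in V^n}\phi(X)P(X)\,e(\operatorname{tr}q[X]Z).$$
For n = 2 this has weight (j, m/2+δ). For n = 1, "admissible" means harmonic of degree j, and the weight is m/2+j. We have $\theta(\phi,P)|g=\theta(\omega(g^{-1})\phi,P)$ for $g\in Sp_{2n}(\mathbb Q)$.

**(T1)** (Howe; [MVW, Ch. 5].) If p is odd and $V_p$ contains a self-dual lattice $L_p$, then the $Sp_{2n}(\mathbb Z_p)$-invariants in $\mathcal S(V_p^n)$ are spanned by the $O(V_p)$-translates of $1_{L_p^n}$.

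**(T2)** Let Π be a unitary cuspidal representation of $GSp_4(\mathbb A)$.

- If Π contributes to the cohomology of a Siegel threefold, with algebraic coefficients, in a degree other than 3, then Π is CAP. If $\Pi_\infty$ is in the discrete series and Π is not CAP, then almost all $\Pi_p$ are tempered (Weissauer [We, Chs. 1 and 3]).
- A CAP representation is a twist of a theta lift from $\widetilde{SL}_2$, or a theta lift from the similitude group of a binary quadratic space (Piatetski-Shapiro [PS], Soudry [So]). Up to the Weyl group, its infinitesimal character is then (a, a−1) or (a, 1), respectively.

**(T3)** (Rallis' inner product formula for anisotropic V; [KR], [Li].) Let $V=\mathbb Q^8$ with $q=\sum x_i^2$. Let f be a pure tensor in a cuspidal representation π of $Sp_{2n}(\mathbb A)$, spherical at all odd primes. Let $\varphi=\otimes\varphi_v$ with $\varphi_p=1_{(\mathbb Z_p^8)^n}$ for odd p. Consider the lift $h\mapsto\int\theta_\varphi(g,h)\overline{f(g)}\,dg$ to O(V)(𝔸). When the two local integrals below converge absolutely, its squared norm is a nonzero constant times
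$$L^{\{2,\infty\}}(4-n,\pi,\mathrm{St})\,I_2I_\infty,\qquad I_v=\int_{Sp_{2n}(\mathbb Q_v)}\langle\omega(g)\varphi_v,\varphi_v\rangle\,\overline{\langle\pi_v(g)f_v,f_v\rangle}\,dg.$$
Lifts from mutually orthogonal representations are orthogonal.

**Lemma 1.** *(a) For j ≥ 4, every cusp form of weight (j,1) on a congruence subgroup is a sum of series θ(φ,P) with dim V = 2.*

*(b) For j ≥ 2 and k ≥ 4, the representations generated by cusp forms of weight (j,k) are tempered at almost all primes.*

*Proof.* The infinitesimal character in weight (j,k) is (j+k−1, k−2).

In (a), the form is a holomorphic 2-form with values in the (j−2)-nd symmetric power of the standard local system. So its constituents contribute to cuspidal cohomology in degree 2 and are CAP. The infinitesimal character (j,−1) excludes lifts from $\widetilde{SL}_2$. The binary spaces that occur are positive definite because the Fourier support is.

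In (b), the archimedean component is in the discrete series, and the infinitesimal character excludes both kinds of CAP representation. ∎

## 3. Sheaves on ℙ³

By [R], the $f_a$ identify the Satake compactification of $\Gamma\backslash\mathbb H_2$ with ℙ³. The group Γ[2]/Γ ≅ $\mathbb F_2^4$ acts projectively through the irreducible Heisenberg representation, generated by $f_a\mapsto(-1)^{a\cdot b}f_a$ and $f_a\mapsto f_{a+b}$.

The boundary is the Sp₄(ℤ)-orbit of the line $f_{01}=f_{11}=0$. It consists of the 30 fixed lines of the 15 involutions in Γ[2]/Γ, and it includes the six coordinate lines. The lines meet in 60 points. At each of these points three lines meet like the coordinate axes of ℂ³.

Let $Y=\Gamma[4]\backslash\mathbb H_2$. Let $\bar Y$ be Igusa's smooth projective compactification, with normal crossing boundary ∂. Let E be the canonically extended Hodge bundle, and put $E_{j,k}=\mathrm{Sym}^jE\otimes(\det E)^k$. The natural map $\nu:\bar Y\to\mathbb P^3$ satisfies $\nu^*\mathcal O(2)\cong\det E$. This isomorphism is equivariant up to κ for the elementary abelian 2-group Δ = Γ/Γ[4].

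Let $\mathcal F_j^+$ and $\mathcal F_j^-$ be the summands of $\nu_*E_{j,0}$ on which Δ acts by 1 and by κ. Define $\mathcal S_j^\pm$ in the same way from $\nu_*E_{j,0}(-\partial)$. By Koecher's principle, $H^0(\mathcal F_j^\pm(r))=M_j^\pm(r)$, and $H^0(\mathcal S_j^\pm(r))$ is the subspace of cusp forms.

The higher direct images of $E_{j,k}(-\partial)$ on the Satake compactification of Y vanish [LS]. That compactification is finite over ℙ³. Hence
$$H^q(\mathbb P^3,\mathcal S_j^\pm(r))=H^q\bigl(\bar Y,E_{j,0}(-\partial)\otimes\nu^*\mathcal O(r)\bigr)^\pm,\tag{2}$$
where the superscript denotes the eigenspace for 1 or κ.

**Lemma 2.** *We have $\mathcal S_j^-=\mathcal F_j^-$. For j ≥ 2 there is an exact sequence*
$$0\to\mathcal S_j^+\to\mathcal F_j^+\to\bigoplus_{30\text{ lines }\ell}\mathcal O_\ell(2j-6)\to0.$$

*Proof.* Let $\Phi F(\tau)=\lim_{t\to\infty}F(\mathrm{diag}(\tau,it))$. Unipotent Levi elements of Γ[4] show that ΦF is invariant under $z_2\mapsto z_2+4z_1$. So $\Phi F=g(\tau)z_1^j$. For j > 0 the constant Fourier coefficient of F is zero, because it is invariant under a Zariski dense subgroup of SL₂.

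The element diag(1,−1,1,−1) has J = 1 and κ = −1. For the minus sign it gives g = −g. The same holds for all translates of F, so F is cuspidal.

For the plus sign, g transforms under ±Γ(4) ⊂ SL₂(ℤ) with the (r+2j)-th power of the genus one theta factor. So g is a binary form of degree r+2j on the boundary line. It vanishes at the six cusps of that line. Doing this for all lines gives the map in the statement, with kernel $\mathcal S_j^+$. Klingen Eisenstein series show that it is onto on sections for large r divisible by 4. So it is onto as a map of sheaves. ∎

## 4. Weight one

Chenevier [Ch] proved the analogue of the next result for the larger group Γ[2].

**Proposition 3.** *For even j ≥ 4 there is no nonzero cusp form of weight (j,1) on Γ\*.*

*Proof.* Write such a form F as a sum of binary series θ(φ,P), using Lemma 1. After averaging, each φ is invariant under the closure of Γ\* in $Sp_4(\hat{\mathbb Z})$. Consider a space V with φ ≠ 0.

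Let p be odd. We claim that $V_p$ has a self-dual lattice. This is clear if $V_p$ is isotropic. Otherwise $L=\{x:q(x)\in\mathbb Z_p\}$ is an integral lattice. An invariant function and its Fourier transform are both supported on L², which forces $L^\vee\subset L$. This proves the claim.

So the discriminant field of V is unramified outside 2. By Hasse–Minkowski and the product formula, $q\cong x^2+dy^2$ with d = 1 or 2.

At 2, put $\mathfrak o=\mathbb Z_2[\sqrt{-d}]$. Invariance under diagonal translations divisible by 4 restricts the support of φ to $q(X_i)\in\frac14\mathbb Z_2$, that is, to $(\frac12\mathfrak o)^2$. Since Γ\* is normal in Sp₄(ℤ), the same holds for the Fourier transform. Thus φ is periodic modulo $\mathfrak o^2$.

If d = 2, the Levi element A = diag(5,1) at 2 therefore acts on φ by the Hilbert symbol $(5,-2)_2=-1$. But this element lies in the closure of Γ[4]. So d = 1.

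The lattice ℤ² is alone in its genus. By (T1), F is therefore a combination of brackets with two entries. Up to a scalar, the only admissible polynomial that is even in each row is
$$P=(x_1z^t+ix_2z^t)^j+(x_1z^t-ix_2z^t)^j.$$
Exchanging the rows multiplies P by $i^j$. So $F=\sum c_{ab}[f_a,f_b]_P$ with $c_{ba}=i^jc_{ab}$. Regard c as a bilinear form on ℂ⁴.

Write 0 and 1 for the indices (0,0) and (1,0). The coefficient of e(τ/4) in ΦF is a nonzero multiple of $c_{01}$. If 4 | j, the coefficients of e(τ/2) and e(τ) are nonzero multiples of $c_{11}$ and $c_{00}$. If 4 ∤ j, then $c_{00}=c_{11}=0$ already.

Hence c vanishes on the 2-plane lying over the standard boundary line. By equivariance it vanishes on all 30 such planes. These include the six coordinate planes, so c = 0. ∎

## 5. Vanishing theorems

**Proposition 4.** *Let j ≥ 2. Then $H^1(\mathcal F_j^\pm(r))=0$ for r ≥ 6, and $H^q(\mathcal F_j^\pm(r))=0$ for q ≥ 2 and r ≥ 3.*

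*Proof.* Let $\mathbb V_l$ be the l-th symmetric power of the standard variation of Hodge structure on Y. It has weight l. Let $K_l^\bullet$ be its logarithmic de Rham complex on $\bar Y$. The top two graded pieces of the Hodge filtration are
$$\mathrm{gr}^{l+3}K_l^\bullet\simeq E_{l,3}[-3],\qquad \mathrm{gr}^{l+2}K_l^\bullet\simeq E_{l+2,1}[-2].\tag{3}$$
The complexes $K_l^\bullet$ and $K_l^\bullet(-\partial)$ compute $H^*(Y,\mathbb V_l)$ and $H_c^*(Y,\mathbb V_l)$, and their Hodge spectral sequences degenerate. For these facts see [FC, Ch. VI, §5].

*Step 1: all cases except q = 1, r = 6.* We use Saito's vanishing theorem, in the manner of Suh [Su]. Let $\iota:Y\to\bar Y$ be the inclusion and put $N=\iota_!\mathbb V_l[3]$. We need three facts from Saito's theory [Sa].

- The graded de Rham complex of the mixed Hodge module N is $\mathrm{gr}\,K_l^\bullet(-\partial)[3]$.
- Graded de Rham complexes commute with proper direct images.
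- On a projective variety, the graded de Rham complex of a mixed Hodge module, tensored with an ample line bundle, has no hypercohomology in positive degrees.

The map ν is quasi-finite on Y. So the complex underlying $\nu_*N$ is a single sheaf in degree −3, and its perverse cohomology lies in degrees ≤ 0. Applying the third fact to these cohomology modules gives
$$\mathbb H^i\bigl(\bar Y,\mathrm{gr}\,K_l^\bullet(-\partial)\otimes\nu^*\mathcal O(d)\bigr)=0\qquad(i>3,\ d\ge1).$$

Take l = j and l = j−2, and use (2) and (3). We get $H^q(\mathcal S_j^\pm(r))=0$ for q ≥ 1, r ≥ 7, and for q ≥ 2, r ≥ 3. Lemma 2 gives the same for $\mathcal F_j^\pm$.

*Step 2: q = 1, r = 6.* Take l = j, and take Γ\*-invariants in all cohomology groups on Y and $\bar Y$. Let $H^i_!$ be the image of $H_c^i(Y,\mathbb V_j)$ in $H^i(Y,\mathbb V_j)$. It is pure of weight i+j. By (3) and strictness, the image of
$$\alpha:H^1(\bar Y,E_{j,3}(-\partial))\to H^1(\bar Y,E_{j,3})$$
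is the part of $H^4_!$ of Hodge type (j+3,1).

By Poincaré duality and complex conjugation, this part has the same dimension as the (j+2,0) part of $H^2_!$. By (3), the latter is a quotient of $H^0(\bar Y,E_{j+2,1}(-\partial))$, which is zero by Proposition 3. So α = 0.

Therefore the composite
$$H^1(\mathcal S_j^\pm(6))\to H^1(\mathcal F_j^\pm(6))\to H^1(\bar Y,E_{j,3})$$
is zero. The first map is onto by Lemma 2. The second is injective, being the first edge map of the Leray spectral sequence. Hence the middle group is zero. ∎

## 6. Proof of Theorem B

Put u = j+1 and s = r+j−3.

**Proposition 5.** *For every even j ≥ 0,*
$$\chi(\mathcal S_j^\pm(r))=\tfrac16us(s^2-u^2-15)\pm\tfrac52\bigl((s-3)^2-u^2\bigr).\tag{4}$$

*Proof.* We first determine the dependence on u. By the holomorphic Lefschetz formula [AS], the alternating trace of g ∈ Δ on the cohomology of $E_{j,0}(-\partial)\otimes\nu^*\mathcal O(r)$ is
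$$\sum_T\int_T\mathrm{ch}_g(\mathrm{Sym}^jE)\,e^{rc_1(E)/2}\,t_{g,T}.$$
Here T runs over the components of the fixed locus, and the classes $t_{g,T}$ do not depend on j or r.

At each point of T, some $f_a^2$ generates det E. So the involution g acts on $E|_T$ with determinant κ(g). Write the Chern roots of $E|_T$ as σ ± ρ. Since dim T ≤ 3, terms containing ρ⁴ vanish.

If κ(g) = 1, then g acts on $E|_T$ by ±1. The factor in front of $t_{g,T}$ is
$$e^{(s+3)\sigma}\frac{\sinh u\rho}{\sinh\rho}=e^{(s+3)\sigma}\Bigl(u+\frac{u^3-u}6\rho^2\Bigr).$$
If κ(g) = −1, the eigenvalues are 1 and −1, and the factor is
$$e^{(s+3)\sigma}\frac{\cosh u\rho}{\cosh\rho}=e^{(s+3)\sigma}\Bigl(1+\frac{u^2-1}2\rho^2\Bigr).$$
Average over Δ against 1 and κ, and use (2). This gives polynomials a, b, c, d, independent of j, such that
$$\chi(\mathcal S_j^\pm(r))=u\,a(s)+u^3b(s)\pm\bigl(c(s)+u^2d(s)\bigr).$$
Such an expression is determined by its values at u = 1 and u = 3 for both signs. The right side of (4) has this shape. So it suffices to check four cases.

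The sheaf $\mathcal S_0^+$ is the ideal of the boundary. The boundary has Hilbert polynomial 30(r+1) − 2·60 = 30s. By Runge's theorem, $\mathcal S_0^-=\mathcal O(-10)$. For j = 2 we use (1) and Lemma 2. The Euler characteristics are:

| | sign + | sign − |
|---|---|---|
| u = 1 | $\binom{s+6}3-30s$ | $\binom{s-4}3$ |
| u = 3 | $\frac12s(s+2)(s+3)-30s$ | $\frac12s(s-2)(s-3)$ |

All four agree with (4). ∎

By Lemma 2, passing from $\mathcal S_j^+$ to $\mathcal F_j^+$ adds 30(r+2j−5) to (4). So $\chi(\mathcal F_j^\pm(r))=h_j^\pm(r)$ for j ≥ 2. Proposition 4 now gives part 1 of Theorem B.

Proposition 4 also shows that $\mathcal F_j^\pm$, and hence its module of sections M, is 7-regular. By [E, Ch. 4],
$$M(r+1)=\mathcal R_1M(r)\qquad(r\ge7),\tag{5}$$
and $M_{\ge7}$ has a linear minimal resolution. This resolution has length at most 3, because the module is torsion free. Its Betti numbers satisfy the polynomial identity
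$$h(7+t)=\sum_{i=0}^3(-1)^ib_i\binom{t-i+3}3.$$
Setting t = 0, 1, −1, −2 gives the stated values. This proves parts 2 and 3. ∎

## 7. Brackets of eight theta constants

We use the doubling method, as in Böcherer's solution of the basis problem [B]. The idea of choosing test functions whose matrix coefficients have small support comes from the stable range theory of Howe and Li. The point here is that such functions already occur among products of eight $f_a$.

Let $V=\mathbb Q^8$ with $q=\sum x_i^2$, and let L = ℤ⁸. Let $\mathcal W_n\subset\mathcal S(V_2^n)$ be the space of functions on $(\frac12L_2/L_2)^n$. We always extend its elements by $1_{L_p^n}$ at the odd primes. For n = 2, the series θ(φ,P) with $\phi\in\mathcal W_2$ span $\mathcal B_j^+(8)$ if δ = 0, and $\mathcal B_j^-(10)$ if δ = 1.

Let K be the principal congruence subgroup of level 2 in $Sp_{2n}(\mathbb Z_2)$. For $v=(x,\xi)\in\mathbb F_2^{2n}$ and g ∈ K, put
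$$\chi_v(g)=(-1)^{\langle v,vg\rangle/2}=(-1)^{\sum_i(x_iB_{ii}+\xi_iC_{ii})/2}.$$
The middle expression uses the symplectic form and any lift of v. For n = 2 these are the 16 characters of Γ[2]/Γ.

Let $H=\{x_2=0\}\subset\mathbb F_2^4$. For v ∈ H put $v'=(x_1,\xi_1)$.

**Lemma 6.** *The space $\mathcal W_n$ has a basis $\phi_w$, indexed by $w=(w_1,\dots,w_4)\in(\mathbb F_2^{2n})^4$, with these properties.*

*(a) For $g\in Sp_{2n}(\mathbb Z_2)$, the vector $\omega(g^{-1})\phi_w$ is a multiple of $\phi_{wg}$, and equals it if $w_4=0$. The group K acts on $\phi_w$ by $\chi_{w_4}$.*

*(b) If the $w_i$ span $\mathbb F_2^{2n}$, then $\langle\omega(g)\phi_w,\phi_w\rangle=0$ for all $g\in Sp_{2n}(\mathbb Q_2)$ outside K.*

*(c) For n = 2, the function $X_1\mapsto\phi_w(X_1,0)$ is zero unless all $w_i$ lie in H. In that case it is a nonzero multiple of $\phi_{w'}\in\mathcal W_1$.*

*Proof.* Since −1 is a sum of four squares in ℤ₂, quaternion multiplication gives $L_2\cong I_{4,4}\otimes\mathbb Z_2$. So $L_2$ is the orthogonal sum of three planes with form 2st and one plane with form s² − t².

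On a plane with q = xy, apply the partial Fourier transform
$$\hat\phi(x,\xi)=\int_{\mathbb Q_2^n}\phi(x,y)\,\psi(\xi\cdot y)\,dy.$$
It turns the Weil representation into the linear action $\hat\phi(v)\mapsto\hat\phi(vg)$ on functions on $\mathbb Q_2^{2n}$. Put $\Lambda=\mathbb Z_2^{2n}$.

For the form 2st, take x = 2s and y = t. The functions of $s,t\in(\frac12\mathbb Z_2/\mathbb Z_2)^n$ become exactly the functions on Λ/2Λ.

For s² − t², take x = 2(s+t) and y = (s−t)/2 = s − x/4. The indicator function of s ≡ a/2, t ≡ b/2 modulo $\mathbb Z_2^n$ becomes
$$1_{x\equiv a+b\ (2)}\;1_{\xi\in\mathbb Z_2^n}\;(-1)^{a\cdot\xi}\,\eta(x,\xi),\qquad\eta(x,\xi)=\psi(-x\cdot\xi/4).$$
These functions span η times the space of functions on Λ/2Λ.

So in this model $\mathcal W_n$ has the basis
$$\phi_w(v_1,\dots,v_4)=\eta(v_4)\prod_{i=1}^4 1_{w_i+2\Lambda}(v_i).$$

For v, y ∈ Λ we have $\eta(v+2y)=(-1)^{\langle v,y\rangle}\eta(v)$, and η = 1 on 2Λ. This gives (a).

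Suppose the matrix coefficient in (b) is nonzero. Then there are $v_i\in w_i+2\Lambda$ with $v_ig\in w_i+2\Lambda$. By Nakayama's lemma the $v_i$ generate Λ. So Λ(g−1) ⊂ 2Λ, which means g ∈ K.

Setting $X_2=0$ amounts, in each of the four factors, to setting $x_2=0$ and integrating over $\xi_2$. This gives (c). ∎

Fix j ≥ 2 and δ. Let $\Theta_w$ be the span of the series $\theta(\omega(h)\phi_w,P)$ with $h\in O(L_2)$ and P admissible. The group $O(L_2)$ preserves $\mathcal W_n$. So for n = 2 the space $\Theta_w$ consists of combinations of brackets.

The lattice ℤ⁸ is alone in its genus, which means
$$O(V)(\mathbb A)=O(V)(\mathbb Q)\,O(V)(\mathbb R)\prod_pO(L_p).\tag{6}$$
By (6) and (T1), $\Theta_w$ is stable under the Hecke operators of $Sp_{2n}$ at odd primes.

**Lemma 7.** *Suppose the $w_i$ span $\mathbb F_2^{2n}$. Let F be a nonzero cusp form of the same weight as $\Theta_w$, of principal level 2 and with character $\chi_{w_4}$. Then F is not orthogonal to $\Theta_w$.*

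*Proof.* Let f be a scalar component of the adelic lift of F. Write $f=\sum f_\pi$, with $f_\pi$ in mutually orthogonal irreducible cuspidal representations. Each $f_\pi$ is a pure tensor. Take $\varphi_2=\phi_w$. For $\varphi_\infty$, take the corresponding component of a nonzero admissible P, multiplied by the Gaussian. We check that the three factors in (T3) are nonzero for each $f_\pi\neq0$.

- By Lemma 6(a) and (b), $I_2=\mathrm{vol}(K)\,\|\phi_w\|^2\,\|f_{\pi,2}\|^2>0$.
- By [KV], $\varphi_\infty$ generates a copy of the holomorphic discrete series $\pi_\infty$, in which it corresponds to a multiple of $f_{\pi,\infty}$. So $I_\infty$ converges and is positive.
- For n = 2, the Euler product converges absolutely at 2 by Lemma 1(b). For n = 1, it is the adjoint L-function of an elliptic cusp form at 3, which also converges absolutely. So the L-value is nonzero.

Hence the lift of f is nonzero. By (6), each of its values is a multiple of the Petersson product of an element of $\Theta_w$ with F. ∎

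From now on let $r_0=8$ for the plus sign and $r_0=10$ for the minus sign. Put $U=M_j^\pm(r_0)$. This is the space of forms on Γ with trivial character and weight (j,4) or (j,5). Let S ⊂ U be the cusp forms and put $\mathcal B=\mathcal B_j^\pm(r_0)$. All three spaces are stable under Sp₄(ℤ). A superscript χ denotes the eigenspace for a character χ of Γ[2]/Γ.

**Lemma 8.** $U=\mathcal B+S$.

*Proof.* For the minus sign, U = S. Take the plus sign.

The group Γ[2] has 15 one-dimensional cusps, permuted transitively by Sp₄(ℤ). The operator $F\mapsto\Phi(F|g)$ belongs to the standard cusp exactly when Hg = H. It suffices to show that each $F\in U^\chi$ has the same image under Φ as some element of $\mathcal B^\chi$ that vanishes at the other 14 cusps. The boundary values can then be removed one cusp at a time.

Let $\chi=\chi_v$. If v ∉ H, then χ is nontrivial on the translation by diag(0,2). So ΦF = 0 and there is nothing to prove.

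If v ∈ H, then ΦF is $z_1^j$ times an elliptic cusp form of weight j+4, level 2 and character $\chi_{v'}$. Choose a basis $w_1,w_2,w_3$ of H and put $w_4=v$. By Lemma 6(a) and (c), the elements of $\Theta_w$ vanish at the other 14 cusps.

Taking $P(X)(z)=P_1(Xz^t)$ with $P_1$ harmonic shows that $\Phi\Theta_w\supset z_1^j\Theta_{w'}$. The space $\Theta_{w'}$ consists of cusp forms, because j > 0. The $w_i'$ span $\mathbb F_2^2$. By Lemma 7 with n = 1, $\Theta_{w'}$ is the whole space of cusp forms of this weight and character. So $\Phi F\in\Phi\Theta_w$. ∎

**Proposition 9.** *For every χ ≠ 1 we have $U^\chi=\mathcal B^\chi$.*

*Proof.* We first show that the orthogonal projection U → S is a Hecke operator. This needs proof only for the plus sign. By Lemma 1(b), choose an odd prime p at which all eigensystems in S are tempered. The complement $S^\perp\cong U/S$ is Hecke stable. By the Zharkovskaya relation, each of its eigensystems has a Satake parameter of absolute value $p^{k-2}=p^2$. So S and $S^\perp$ have no eigensystem in common, and the claim follows.

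Write $\chi=\chi_{w_4}$ with $w_4\ne0$, and complete $w_4$ to a basis w of $\mathbb F_2^4$. By Lemma 7, the projection of $\Theta_w$ to S is all of $S^\chi$. Since $\Theta_w$ is Hecke stable, $S^\chi\subset\Theta_w\subset\mathcal B$. Now apply Lemma 8. ∎

## 8. Proof of Theorem A

**Generation.** Put $M=M_j^\pm$ and $U'=\bigoplus_{\chi\ne1}U^\chi$. By Proposition 9, $U'\subset\mathcal B$. We show that $f_bF\in\mathcal R_1U'$ for every b and every Γ[2]-invariant F ∈ U.

The metaplectic cover of Γ[2] acts on $\mathcal R_1$ and on each M(r) through a finite group, compatibly with multiplication. Its action on $\mathcal R_1$ is irreducible. Since $r_0-1\ge7$, equation (5) lets us write
$$F=\sum_af_aG_a,\qquad G_a\in M(r_0-1).$$
After averaging, we may assume that the tensor $\sum f_a\otimes G_a$ is invariant. Then the map
$$\mathrm{End}(\mathcal R_1)=\mathcal R_1\otimes\mathcal R_1^*\to U,\qquad f_b\otimes f_a^*\mapsto f_bG_a,$$
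is equivariant and sends the identity to F.

By Schur's lemma, no nonzero traceless endomorphism is invariant. So the traceless endomorphisms map into U′, and
$$G_{ba}:=f_bG_a-\tfrac14\delta_{ab}F\in U'.$$
Now
$$\sum_af_aG_{ba}=f_bF-\tfrac14f_bF=\tfrac34f_bF.$$
Thus $\mathcal R_1U=\mathcal R_1U'=\mathcal R_1\mathcal B$. By (5), $M(r)=\mathcal R_{r-r_0}\mathcal B$ for all $r>r_0$.

**Optimality.** Let ε be the sign character of Sp₄(ℤ)/Γ[2] ≅ 𝔖₆. By Lemma 6(a), the Γ[2]-invariants of $\mathcal W_2$ form the permutation representation on triples $(w_1,w_2,w_3)$ of vectors in $\mathbb F_2^4$.

Every triple is orthogonal to some nonzero vector, so it is fixed by the transvection along that vector. Transvections have ε = −1. Hence ε does not occur in $\mathcal W_2$. It therefore occurs in neither $\mathcal B_j^+(8)$ nor $\mathcal B_j^-(10)$.

On the other hand, there are nonzero cusp forms on Sp₄(ℤ) with character ε in weights (8,4) and (8,5) [CFG, §5]. They lie in $M_8^+(8)$ and $M_8^-(10)$. So they are not combinations of brackets. ∎

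## References

- [AS] M. Atiyah, I. Singer, The index of elliptic operators III, Ann. of Math. 87 (1968).
- [B] S. Böcherer, Über die Fourier-Jacobi-Entwicklung Siegelscher Eisensteinreihen, Math. Z. 183 (1983).
- [BC] J. Bergström, F. Cléry, Dimension formulas for spaces of vector-valued Siegel modular forms of degree two and level two, arXiv:2309.04388.
- [CFG] F. Cléry, C. Faber, G. van der Geer, Covariants of binary sextics and modular forms of degree 2 with character, arXiv:1803.05624.
- [CG] F. Cléry, G. van der Geer, Tautological modular forms of level two and degree two, arXiv:2605.13300.
- [CGG] F. Cléry, G. van der Geer, S. Grushevsky, Siegel modular forms of genus 2 and level 2, arXiv:1306.6018.
- [Ch] G. Chenevier, appendices to F. Cléry, G. van der Geer, On vector-valued Siegel modular forms of degree 2 and weight (j,2), arXiv:1709.01748.
- [E] D. Eisenbud, The Geometry of Syzygies, Springer, 2005.
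- [FC] G. Faltings, C.-L. Chai, Degeneration of Abelian Varieties, Springer, 1990.
- [FS] E. Freitag, R. Salvati Manni, Basic vector valued Siegel modular forms of genus two, arXiv:1312.6811.
- [I] T. Ibukiyama, On differential operators on automorphic forms and invariant pluri-harmonic polynomials, Comment. Math. Univ. St. Pauli 48 (1999).
- [KR] S. Kudla, S. Rallis, On the Weil–Siegel formula, J. reine angew. Math. 387 (1988).
- [KV] M. Kashiwara, M. Vergne, On the Segal–Shale–Weil representations and harmonic polynomials, Invent. Math. 44 (1978).
- [Li] J.-S. Li, Non-vanishing theorems for the cohomology of certain arithmetic quotients, J. reine angew. Math. 428 (1992).
- [LS] K.-W. Lan, B. Stroh, Relative cohomology of cuspidal forms on PEL-type Shimura varieties, Algebra Number Theory 8 (2014).
- [MVW] C. Mœglin, M.-F. Vignéras, J.-L. Waldspurger, Correspondances de Howe sur un corps p-adique, Lecture Notes in Math. 1291.
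- [PS] I. Piatetski-Shapiro, On the Saito–Kurokawa lifting, Invent. Math. 71 (1983).
- [R] B. Runge, On Siegel modular forms I, J. reine angew. Math. 436 (1993).
- [Sa] M. Saito, Modules de Hodge polarisables, Publ. RIMS 24 (1988); Mixed Hodge modules, Publ. RIMS 26 (1990).
- [So] D. Soudry, The CAP representations of GSp(4,𝔸), J. reine angew. Math. 383 (1988).
- [Su] J. Suh, Vanishing theorems for mixed Hodge modules and applications, J. Eur. Math. Soc. 20 (2018).
- [W] T. Wieber, Vector valued Siegel modular forms for Γ₂[2,4] and Sym², arXiv:1309.1766.
- [We] R. Weissauer, Endoscopy for GSp(4) and the Cohomology of Siegel Modular Threefolds, Lecture Notes in Math. 1968.
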